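\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem*{Main}{Main Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{rmk}{Remark}
\newtheorem{Ex}{Example}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}
\title[A Carath\'eodory theorem for singularities]{A Carath\'eodory Theorem for Multiplier Ideals and Local Volumes}
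\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension $n$ the multiplier ideals of an ideal are
determined by the subsets of at most $n$ elements of any given generating
set. We then prove the corresponding statement for products of ideals,
simultaneously for log canonicity and for the normalized volume. It follows
that K-semistable log Fano pairs, and log Calabi--Yau pairs of Fano type,
decompose as convex combinations of pairs with few boundary components.
\end{abstract}

\maketitle

\section*{Introduction}

Howald's formula \cite{Howald} turns questions about the multiplier ideals of
a monomial ideal into convex geometry in $\RR^n$. One consequence, which he
draws by cutting a face of the Newton polygon into simplices, is that the
log canonical threshold of a monomial ideal is already attained by $n$ of
its generators. A general ideal has no such polygon. We show that this
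conclusion holds nevertheless, for any generators of any ideal. It holds for
the multiplier ideals themselves, and it extends to the normalized volume,
the invariant which governs the K-stability of singularities.

Throughout, $x$ is a closed point of a normal complex variety $X$ of
dimension $n\geq1$, with local ring $(R,\fm)$. We shrink $X$ around $x$
whenever convenient.

\begin{Def}
Let $\Delta$ be an effective $\QQ$-divisor with $K_X+\Delta$ $\QQ$-Cartier,
let $\fb$ be a nonzero fractional ideal, and let $t>0$ be rational. Take a
log resolution $f:Y\to X$ with $\fb\cO_Y=\cO_Y(-E)$. The {\bf multiplier
ideal} is
\[ \cJ(\Delta,\fb^t)=f_*\cO_Y(\lceil K_Y-f^*(K_X+\Delta)-tE\rceil). \]
For a family $\fb_1,\dots,\fb_r$ and a nonempty set $I$ of indices, we put
$\fb_I=\sum_{i\in I}\fb_i$.
\end{Def}

Whenever valuations appear, we assume that $X$ is {\bf of klt type}: there is
an effective $\QQ$-divisor $\Delta_0$ with $(X,\Delta_0)$ klt. Let $\Val$ be
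the set of real valuations centered at $x$ whose log discrepancy
$A_{X,\Delta_0}(v)$ is finite. For $v\in\Val$ put
\[ \fa_\lambda(v)=\{g\in R: v(g)\geq\lambda\},\qquad
\vol(v)=\lim_{\lambda\to\infty}
\frac{\dim_\CC R/\fa_\lambda(v)}{\lambda^n/n!}. \]
This number is positive by Izumi's inequality \cite{Li18}.

\begin{Def}
A {\bf discrepancy function} is a function of the form
\[ A(v)=A_{X,B}(v)-\sum_i c_i\,v(\fa_i), \]
where $B$ is an effective $\RR$-divisor with $K_X+B$ $\RR$-Cartier, the
$\fa_i$ are finitely many nonzero ideals, and $c_i\geq0$. It is
{\bf rational} if $B$ and the $c_i$ are. We evaluate $A$ on $\Val$, and also
on the {\bf divisors through $x$}, meaning the prime divisors over $X$ whose
center contains $x$. We call $A$ {\bf lc} if it is nonnegative on all
divisors through $x$, and {\bf klt} if it is positive on them. An lc function
is nonnegative on $\Val$, and for such a function we put
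\[ \nu(A)=\inf_{v\in\Val}A(v)\vol(v)^{1/n}. \]
Then $\nu(A)^n$ is Li's {\bf normalized volume}, or local volume. It is
positive when $A$ is klt \cite{Li18}.
\end{Def}

\begin{notation}\label{N:P}
Fix an effective $\QQ$-divisor $\Delta$, effective Weil divisors
$D_1,\dots,D_k$ containing $x$, and nonzero ideals
$\fa_{k+1},\dots,\fa_r\subset\fm$. Call $c\in\RR^r_{\geq0}$ {\bf admissible}
if $K_X+B_c$ is $\RR$-Cartier, where $B_c=\Delta+\sum_{i\leq k}c_iD_i$. For
such $c$ put
\[ A_c(v)=A_{X,B_c}(v)-\sum_{i>k}c_i\,v(\fa_i). \]
Let $\rho$ be the dimension of the span of the $D_i$ in
$\Cl(R)\otimes\QQ$. Thus $\rho=0$ if there are only ideals, or if $X$ is
$\QQ$-factorial. The {\bf LCT-polytope} is the set of admissible $c$ for
which $A_c$ is lc. On it we write $\nu(c)=\nu(A_c)$, and we let
\[ P=\{(c,\theta): c\text{ is in the LCT-polytope},\
0\leq\theta\leq\nu(c)\}\subset\RR^{r+1}. \]
\end{notation}

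\begin{Main}
\leavevmode
\begin{enumerate}
\item If $K_X+\Delta$ is $\QQ$-Cartier, then for any nonzero ideals
$\fa_1,\dots,\fa_r$ and any rational $t>0$,
\[ \cJ\bigl(\Delta,(\fa_1+\dots+\fa_r)^t\bigr)
=\sum_{|I|\leq n}\cJ(\Delta,\fa_I^t). \]
\item If $X$ is of klt type, then the region $P$ of Notation \ref{N:P} is
compact and convex, and each of its extreme points $(c,\theta)$ has at most
$n+\rho$ nonzero coordinates, counting $\theta$.
\end{enumerate}
\end{Main}

\begin{rmk}
If $(X,\Delta)$ is klt, part (1) gives
\[ \lct_x(g_1,\dots,g_r)=\max_{|I|\leq n}\lct_x(g_i:i\in I) \]
for arbitrary functions $g_i$. It is classical that $n$ \emph{general linear
combinations} of the $g_i$ generate a reduction of the ideal. Here the
functions are selected from the given list, and they usually do not even
have the same zero set as the whole list. When $X$ is $\QQ$-Gorenstein,
part (1) sharpens the summation formula
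\[ \cJ\bigl((\fa_1+\dots+\fa_r)^t\bigr)
=\sum_{c_1+\dots+c_r=t}\cJ(\fa_1^{c_1}\cdots\fa_r^{c_r}) \]
of Takagi \cite{Takagi} and Jow and Miller \cite{JM}, which grew out of work
of Musta\c{t}\u{a} \cite{Mustata}. Only the terms with at most $n$ nonzero
exponents are needed.
\end{rmk}

\begin{Ex}
The face $\theta=0$ of $P$ is the LCT-polytope of Libgober and
Musta\c{t}\u{a} \cite{LM}; see also \cite{HLQ}. For any number of ideals, its
vertices therefore have at most $n$ nonzero coordinates. In analytic terms,
let $g_1,\dots,g_r$ be polynomials on $\CC^n$, and suppose that
$\prod|g_i|^{-2c_i}$ is integrable near a common zero. Then $c$ is a convex
combination of integrable exponents which involve at most $n$ of the $g_i$.
So every such integrability statement follows by H\"older's inequality from
those with $n$ factors.
\end{Ex}

In part (2) the volume uses up one of the available coordinates, just as an
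ideal does. This has the following consequence.

\begin{Cor}\label{C:volume}
For $c$ in the LCT-polytope,
\[ \nu(c)=\max\sum_j t_j\,\nu(c^{(j)}). \]
The maximum is over the convex combinations $c=\sum t_jc^{(j)}$ of points of
the LCT-polytope in which each $c^{(j)}$ either has at most $n+\rho-1$
nonzero coordinates, or has at most $n+\rho$ and satisfies $\nu(c^{(j)})=0$.
If $A_c$ is klt, then any valuation which computes $\nu(c)$ also computes
$\nu(c')$ for some $c'$ with $A_{c'}$ klt and with at most $n+\rho-1$ nonzero
coordinates.
\end{Cor}

\begin{Ex}
For the coordinate hyperplanes of $\CC^n$ we have
$\nu(c)=n\prod(1-c_i)^{1/n}$. The point $(1,\dots,1;0)$ is extreme in $P$. On
the facet $c_n=0$ the function $\nu$ is strictly concave where it is
positive, so there are also extreme points with $\theta>0$ and exactly $n$
nonzero coordinates. Hence part (2) is sharp both for $\theta=0$ and for
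$\theta>0$. The ideal $(x_1,\dots,x_n)$ shows that part (1) is sharp.
\end{Ex}

\begin{Ex}
For a plane curve with any number of branches, Corollary \ref{C:volume}
recovers the local volume from the volumes of single branches and the
LCT-polygons of pairs of branches. Take distinct lines through the origin,
put $s=c_2+\dots+c_r$, and suppose $s\leq c_1<1$. Then
\[ c=\sum_{j>1}c_j(e_1+e_j)+(1-s)\cdot\frac{c_1-s}{1-s}\,e_1. \]
Since $\nu(e_1+e_j)=0$ and $\nu(\gamma e_1)=2\sqrt{1-\gamma}$, this
decomposition attains the known value $\nu(c)=2\sqrt{(1-c_1)(1-s)}$.
\end{Ex}

Applied to cones, the theorem gives global statements. A projective pair
$(V,B)$ with $B$ effective is {\bf log Calabi--Yau} if it is lc and
$K_V+B\sim_\RR0$. It is {\bf log Fano} if it is klt and $-(K_V+B)$ is ample,
and $V$ is {\bf of Fano type} if it carries such a $B$. Following the
criterion of Fujita and Li \cite{Fujita19,Li17}, a log Fano pair is
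{\bf K-semistable} if $A_{V,B}(E)\geq S_{-(K_V+B)}(E)$ for all prime divisors
$E$ over $V$. Here $S_L(E)=\vol(L)^{-1}\int_0^\infty\vol(L-uE)\,du$.

\begin{Cor}\label{C:CY}
Let $V$ be of Fano type, of dimension $d\geq1$, and put
$\rho(V)=\dim\Cl(V)\otimes\QQ$. Every log Calabi--Yau boundary on $V$ is a
convex combination of log Calabi--Yau $\QQ$-boundaries, each having at most
$d+\rho(V)$ components.
\end{Cor}

The boundary of a toric variety attains the bound. Since coefficients are at
most $1$, the corollary contains the Fano type case of Shokurov's inequality
$\sum b_i\leq d+\rho(V)$, which is a theorem of Brown, McKernan, Svaldi and
Zong \cite{BMSZ}.

\begin{Cor}\label{C:K}
Let $V$ be a normal projective variety of dimension $d\geq1$, with an ample
Cartier divisor $L$ and an effective $\QQ$-divisor $\Delta$. Let
$D_1,\dots,D_r$ be nonzero effective Weil divisors whose span in
$(\Cl(V)\otimes\QQ)/\QQ L$ has dimension $\rho$, and write
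$B_c=\Delta+\sum c_iD_i$. Suppose that $c\in\QQ^r_{\geq0}$ and that $(V,B_c)$
is a K-semistable log Fano pair with $K_V+B_c$ proportional to $L$ in
$\Cl(V)\otimes\RR$. Then $c$ is a convex combination of vectors
$c'\in\RR^r_{\geq0}$ of the following two kinds.
\begin{enumerate}
\item The pair $(V,B_{c'})$ is K-semistable log Fano, $K_V+B_{c'}$ is
proportional to $L$, and $c'$ has at most $d+\rho$ nonzero coordinates.
\item The pair $(V,B_{c'})$ is log Calabi--Yau, and $c'$ has at most
$d+\rho+1$ nonzero coordinates.
\end{enumerate}
\end{Cor}

Interpolating between K-semistable and log Calabi--Yau pairs is a standard
way to prove K-semistability. Corollary \ref{C:K} says that this method
produces every K-semistable pair from pairs with few components. When
$\Delta=0$ and the $D_i$ are proportional to $-K_V$, as for the K-semistable
domains of Loginov and Zhou \cite{LZ}, we have $\rho=0$. The domain for any
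number of divisors is then determined by the subcollections of $d+1$ of them.

\begin{Ex}
Let the $D_i$ be hyperplanes in $\mathbb P^d$, with $\Delta=0$. Any $d$ of
them share a point, and blowing it up shows that the only vector of the first
kind is $0$. The vectors of the second kind are the indicator vectors of sets
of $d+1$ independent hyperplanes. So the K-semistable weights lie in the
pyramid with apex $0$ over the base polytope of the matroid, in agreement
with Fujita's theorem \cite{Fujita21}.
\end{Ex}

Howald's note also asks for the largest log canonical threshold below $1$ in
dimension $n$. We do not settle that question here.

\section*{Proof of the Theorem}

Part (1) comes from a complex of multiplier ideals, which is exact in degrees
$\geq n$ because the fibers of a resolution have dimension less than $n$.
From the same complex we deduce that the sets of valuations on which
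discrepancy functions are negative intersect, homologically, like convex sets
in $\RR^{n-1}$. An extreme point of $P$ with too many nonzero coordinates
would produce an $(n-1)$-sphere that violates this.

Pushing forward a complex of line bundles by local vanishing is the method of
the Skoda complex \cite[\S9.6]{Laz} and of the cellular resolutions of Jow
and Miller \cite{JM}. Their terms are multiplier ideals of products, while
ours are multiplier ideals of partial sums. Lemma \ref{L:nerve} is related to
the Koll\'ar--Shokurov connectedness theorem and to the contractibility
results of \cite{dFKX,Nakamura}, although we do not use them.

Suppose given a module or sheaf $M_I$ for each nonempty
$I\subset\{1,\dots,s\}$, with compatible maps $M_I\to M_{I'}$ for
$I\subset I'$. We write $C^\bullet(M)$ for the complex with terms
$C^p(M)=\bigoplus_{|I|=p+1}M_I$ and the simplicial coboundary.

\begin{Lem}\label{L:complex}
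Let $\fb_1,\dots,\fb_s$ be nonzero fractional ideals, and put
$J_I=\cJ(\Delta,\fb_I^t)$. Then $H^p(C^\bullet(J))=0$ for $p\geq n$.
\end{Lem}

\begin{proof}
Let $f:Y\to X$ be a projective log resolution of $\Delta$ and of all the
$\fb_I$. Write $\fb_I\cO_Y=\cO_Y(-E_I)$ and
\[ \cL_I=\cO_Y(\lceil K_Y-f^*(K_X+\Delta)-tE_I\rceil), \]
so that $J_I=f_*\cL_I$. We claim that $C^\bullet(\cL)$ is a resolution of
$\mathcal K=\bigcap_i\cL_i$.

Work in the local ring of a point of $Y$. If the sum of two principal
fractional ideals of a local domain is principal, then one of them contains
the other. So we may renumber to have
$\fb_1\cO_Y\subset\dots\subset\fb_s\cO_Y$ at this point. Then
$\cL_I=\cL_{\max I}$ and $\mathcal K=\cL_1$. In particular
$\cL_{I\cup\{1\}}=\cL_I$ for every nonempty $I$. Hence the usual contraction
of the simplex to the vertex $1$ is a well-defined null-homotopy of the
augmented complex $0\to\mathcal K\to C^\bullet(\cL)$. This proves the claim.

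Each $-E_I$ is $f$-nef, so $R^qf_*\cL_I=0$ for $q>0$ by relative
Kawamata--Viehweg vanishing. Therefore
$H^p(C^\bullet(J))=R^pf_*\mathcal K$. This vanishes for $p\geq n$, as the
fibers of $f$ have dimension at most $n-1$.
\end{proof}

For $s\geq n+1$ the lemma says that the last map of $C^\bullet(J)$ is
surjective. That is, $J_{\{1,\dots,s\}}$ is the sum of the $J_I$ with
$|I|=s-1$. Induction on $s$ gives part (1) of the Main Theorem.

From now on $X$ is of klt type. We record two elementary facts.

\begin{Lem}\label{L:basic}
\leavevmode
\begin{enumerate}
\item[(a)] Let $E$ be a divisor through $x$, and let $A_1,\dots,A_s$ be
discrepancy functions. There is a sequence $v_l\in\Val$ such that
$\vol(v_l)\to0$ and each $A_i(v_l)-lA_i(E)$ is independent of $l$.
\item[(b)] Fix finitely many divisors and ideals, and let $A_y$ denote the
discrepancy function built from them with coefficient vector $y$. If $A^*$ is
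any klt discrepancy function, there is a constant $C$ such that
\[ |A_y-A_{y'}|\leq C\,|y-y'|\,A^* \]
on $\Val$ and on divisors through $x$. In particular, for every
$\varepsilon>0$, every discrepancy function is within $\varepsilon A^*$ of a
rational one.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) If $E$ has center $x$, take $v_l=l\ord_E$. Otherwise, take a log
resolution of all the data and of $\fm$ on which $E$ is part of the simple
normal crossing divisor. Then $E$ meets a prime divisor $F$ lying over $x$.
Let $v_l$ be the monomial valuation at a generic point of $E\cap F$, with
weight $l$ on $E$ and $1$ on $F$. We have $A_i(v_l)=lA_i(E)+A_i(F)$.

Choose $0\neq g\in\fm$ vanishing on the center of $E$. For an integer
$\lambda$, the ideal $\fa_\lambda(v_l)$ contains
$\fm^\lambda+(g^{\lceil\lambda/l\rceil})$. Its colength is therefore at most
$\lceil\lambda/l\rceil\dim_\CC R/(\fm^\lambda+(g))$. The last dimension is
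$O(\lambda^{n-1})$, so $\vol(v_l)=O(1/l)$.

(b) The allowed vectors $y$ form a rational polyhedron. The boundaries for
$y$ and $y'$ differ by an $\RR$-Cartier divisor, which near $x$ is a
combination of fixed principal divisors. So $A_y-A_{y'}$ is a combination,
with coefficients linear in $y-y'$, of finitely many fixed functions
$v\mapsto v(\fa)$, where $\fa$ is a nonzero ideal. For each such $\fa$ and
small $\delta>0$, the function $A^*(v)-\delta v(\fa)$ is lc. Hence
$0\leq v(\fa)\leq A^*(v)/\delta$.
\end{proof}

By (a), a discrepancy function which is nonnegative on $\Val$ is lc. Also by
(a), an lc function with $\nu(A)>0$ is klt.

The {\bf nerve} of discrepancy functions $A_1,\dots,A_s$ is the simplicial
complex $\cN$ whose faces are the sets $I$ for which some $v\in\Val$ satisfies
$A_i(v)<0$ for all $i\in I$.

\begin{Lem}\label{L:nerve}
The nerve of any finite family of discrepancy functions satisfies
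$\widetilde H^p(\cN;\CC)=0$ for all $p\geq n-1$.
\end{Lem}

\begin{proof}
Put $A^*=A_{X,\Delta_0}$. For small $\eta>0$, use Lemma \ref{L:basic}(b) to
choose rational discrepancy functions $A_i'$ within $\frac\eta2A^*$ of
$(1-\eta)A_i+\eta A^*$. Let $A'_I=\max_{i\in I}A_i'$.

If $I\in\cN$, then for $\eta$ small enough $A_I'$ is still negative at some
$v\in\Val$, and hence on some divisor through $x$. If $I\notin\cN$, then
Lemma \ref{L:basic}(a) shows that $\max_{i\in I}A_i(E)\geq0$ for every
divisor $E$ through $x$. In that case $A'_I(E)\geq\frac\eta2A^*(E)>0$.

The boundary of $A_i'$ differs from $\Delta_0$ by a $\QQ$-Cartier divisor.
Clearing denominators, we find an integer $m$ and fractional ideals $\fb_i$
with $A_i'(v)=A^*(v)-v(\fb_i)/m$. Then $A_I'(v)=A^*(v)-v(\fb_I)/m$, and the
stalk of $\cJ(\Delta_0,\fb_I^{1/m})$ at $x$ is
\[ J_I=\{g\in\CC(X):\ord_E(g)>-A_I'(E)
\text{ for all divisors $E$ through $x$}\}. \]
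Since boundaries are effective, $A_I'\leq1$ on the prime divisors of $X$
itself. As $R$ is normal, it follows that $J_I\subset R$. By the previous
paragraph, $J_I\neq R$ if and only if $I\in\cN$.

Now consider the exact sequence of complexes
\[ 0\to C^\bullet(J)\to C^\bullet(R)\to C^\bullet(R/J)\to0. \]
By Lemma \ref{L:complex}, the map $H^p(C^\bullet(R))\to H^p(C^\bullet(R/J))$
is onto for $p\geq n-1$. The nonzero summands of $C^\bullet(R/J)$ are indexed
by the faces of $\cN$. The maps $\CC\to R/J_I\to R/\fm=\CC$ therefore make
the cochain complex of $\cN$ a retract of $C^\bullet(R/J)$. So
$H^p(C^\bullet(R))\to H^p(\cN;\CC)$ is onto for $p\geq n-1$. But
$C^\bullet(R)$ is the cochain complex of a simplex, whose cohomology consists
of the constants in degree $0$.
\end{proof}

\begin{rmk}
Lemma \ref{L:nerve} applies to all subfamilies, so $\cN$ is an $(n-1)$-Leray
complex. Kalai and Meshulam \cite{KM} proved that if the vertices of such a
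complex are divided into $n$ classes, and every transversal is a face, then
some class is a face. This gives a colorful form of Remark 1. On a klt germ,
take $n$ ideals with log canonical threshold at least $t$, each with a given
set of generators. Then one can pick one generator from each set so that the
ideal they generate has threshold at least $t$.
\end{rmk}

To bring in the volume, we need to average valuations in a way that depends
continuously on the weights. A {\bf filtration} is a decreasing, left
continuous family $(\fa_\lambda)_{\lambda>0}$ of $\fm$-primary ideals with
$\fa_\lambda\fa_\mu\subset\fa_{\lambda+\mu}$. We set $\fa_0=R$. Its
multiplicity is $e(\fa_\bullet)=\lim_m e(\fa_m)/m^n$, and
$e(\fa_\bullet(v))=\vol(v)$; see \cite[\S2]{BLQ}. Two filtrations determine a
third:
\[ (\fa\boxplus\fb)_\lambda
=\sum_{0\leq\mu\leq\lambda}\fa_\mu\cap\fb_{\lambda-\mu}. \]
We rely on two published results.

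\begin{enumerate}
\item[(I)] (Blum, Liu and Qi \cite[Theorem 1.1(2)]{BLQ}, at the midpoint of
their geodesic.) We have
\[ e(\fa_\bullet\boxplus\fb_\bullet)^{-1/n}\geq
e(\fa_\bullet)^{-1/n}+e(\fb_\bullet)^{-1/n}. \]
They assume positive multiplicities. If one multiplicity is zero, then so is
that of the larger filtration $\fa_\bullet\boxplus\fb_\bullet$.
\item[(II)] (Xu and Zhuang \cite[Theorem 3.11]{XZ}.) Let $(X,B)$ be klt with
$B$ rational. For graded sequences $\fa_\bullet,\fb_\bullet$ of $\fm$-primary
ideals, put $\fc_m=\sum_{i=0}^m\fa_i\cap\fb_{m-i}$. Then
\[ \lct(\fc_\bullet)\leq\lct(\fa_\bullet)+\lct(\fb_\bullet). \]
Here $\lct(\fc_\bullet)=\inf_wA_{X,B}(w)/w(\fc_\bullet)$, where
$w(\fc_\bullet)=\inf_mw(\fc_m)/m$; see \cite[\S1]{BJ}.
\end{enumerate}

\begin{Lem}\label{L:average}
Let $v_1,\dots,v_N\in\Val$ have volume $1$. There are filtrations
$\fg(t)_\bullet$, indexed by $t\in\RR^N_{>0}$, with the following properties.
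\begin{enumerate}
\item[(a)] $e(\fg(t)_\bullet)\leq(t_1+\dots+t_N)^{-n}$.
\item[(b)] If $t_j'\leq\kappa t_j$ for all $j$, then
$\fg(t')_{\kappa\lambda}\subset\fg(t)_\lambda$ for all $\lambda$.
\item[(c)] For every klt discrepancy function $A$ and every $\eta>0$, there
is $w\in\Val$ with $A(w)\leq\sum t_jA(v_j)+\eta$ and
$w(\fg(t)_\lambda)\geq\lambda$ for all $\lambda$.
\end{enumerate}
\end{Lem}

\begin{proof}
Set
\[ \fg(t)_\bullet=\bigl(\cdots(\fa_\bullet(t_1v_1)\boxplus\fa_\bullet(t_2v_2))
\boxplus\cdots\bigr)\boxplus\fa_\bullet(t_Nv_N). \]
Since $\vol(t_jv_j)=t_j^{-n}$, part (a) follows from (I). Part (b) holds for
each factor, and $\boxplus$ respects inclusions and rescaling of the index.

For (c), Lemma \ref{L:basic}(b) with $A^*=A$ lets us assume that $A$ is
rational, with boundary $B$. Then $(X,B)$ is klt. We claim that for
$v,v'\in\Val$ and $\eta>0$ there is $w\in\Val$ with
\begin{equation}\label{E:sum}
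w(g)\geq v(g)+v'(g)\ \text{ for all }g\in R,\qquad
A(w)\leq A(v)+A(v')+\eta.
\end{equation}
Apply (II) to the sequences $\fa_m(v)$ and $\fa_m(v')$, whose thresholds are
at most $A_{X,B}(v)$ and $A_{X,B}(v')$. We obtain a valuation $w$ with
$w(\fc_\bullet)=1$ and
\[ A_{X,B}(w)\leq A_{X,B}(v)+A_{X,B}(v')+\eta. \]
It is centered at $x$ because the $\fc_m$ are $\fm$-primary. For
$0\neq g\in R$ and $l\geq1$, we have $g^l\in\fc_m$ with
$m=\lfloor lv(g)\rfloor+\lfloor lv'(g)\rfloor$, so $lw(g)\geq m$. Letting
$l\to\infty$ gives the first inequality of \eqref{E:sum}. It implies
$w(\fa)\geq v(\fa)+v'(\fa)$ for every ideal $\fa$, and the second inequality
follows.

If $v(\fa_\lambda)\geq\lambda$ and $v'(\fb_\lambda)\geq\lambda$ for all
$\lambda$, then \eqref{E:sum} gives $w((\fa\boxplus\fb)_\lambda)\geq\lambda$
for all $\lambda$. So (c) follows by applying the claim $N-1$ times.
\end{proof}

We turn to part (2) of the Main Theorem. Let $Q$ be the polyhedron of all
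$y=(c,\theta)$ with $c$ admissible and $\theta\geq0$. For $y\in Q$ write
$A_y=A_c$ and $\theta(y)=\theta$. Since a discrepancy function is lc exactly
when it is nonnegative on $\Val$, the set $P$ is cut out of $Q$ by the
inequalities
\begin{equation}\label{E:P}
A_y(v)-\theta(y)\vol(v)^{-1/n}\geq0\qquad(v\in\Val).
\end{equation}
These are affine in $y$, so $P$ is closed and convex. Log canonicity bounds
the coefficients of the $D_i$, and then any one of the inequalities
\eqref{E:P} bounds the remaining coordinates. So $P$ is compact.

Suppose that $z$ is an extreme point of $P$ with more than $n+\rho$ nonzero
coordinates. We derive a contradiction in three steps.

\medskip
\emph{Step 1: a sphere around $z$ which misses $P$.}
Let $F$ be the face of $Q$ containing $z$ in its relative interior.
Admissibility is given by $\rho$ affine equations, so $\dim F\geq n+1$. By
Straszewicz's theorem \cite[Theorem 18.6]{Rock}, every extreme point of the
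compact convex set $P\cap F$ is a limit of exposed points. Moving $z$
slightly, we may assume that it is an exposed point of $P\cap F$, still in
the relative interior of $F$.

Some hyperplane in the affine span of $F$ now meets $P\cap F$ only at $z$.
Inside it choose an $n$-dimensional affine space $H$ through $z$, and a small
$n$-simplex $\Sigma\subset H\cap F$ with $z$ in its interior. Then
$\partial\Sigma\cap P=\emptyset$.

\medskip
\emph{Step 2: replacing the volume by ideals.}
We construct a triangulation $T$ of $\partial\Sigma$ by linear simplices, and
a discrepancy function $\widetilde A_p$ for each vertex $p$ of $T$, such
that:
\begin{enumerate}
\item[(i)] $\widetilde A_p(v)\geq A_p(v)-\theta(p)\vol(v)^{-1/n}$ for all
$v\in\Val$;
\item[(ii)] for each simplex $\sigma$ of $T$, some $w\in\Val$ satisfies
$\widetilde A_p(w)<0$ for all vertices $p$ of $\sigma$.
\end{enumerate}

If $\theta(z)=0$, then $\theta$ vanishes on $F$, and the open sets
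$\{y:A_y(v)<0\}$ cover $\partial\Sigma$. Take $\widetilde A_p=A_p$, and take
$T$ so fine that each simplex lies in one of these sets.

Suppose instead that $\theta(z)>0$. Then $A_z$ is klt. By
Lemma \ref{L:basic}(b), we may shrink $\Sigma$ so that $\theta(y)>0$ and
$A_y\geq\frac12A_z$ for all $y\in\Sigma$. In particular each $A_y$ is klt.
Since $\partial\Sigma$ is compact and misses $P$, there are
$v_1,\dots,v_N\in\Val$, scaled to have volume $1$, such that the open sets
$\{y:A_y(v_j)<\theta(y)\}$ cover $\partial\Sigma$. Take a subordinate
partition of unity, and add a small positive constant to each of its
functions. This gives continuous functions $t_j>0$ on $\partial\Sigma$ and,
by compactness, a constant $\kappa>1$, with
\begin{equation}\label{E:kappa}
\sum_jt_j(y)\geq1,\qquad
\kappa^4\sum_jt_j(y)A_y(v_j)<\theta(y)\qquad(y\in\partial\Sigma).
\end{equation}
Choose $T$ so fine that any two vertices $p,q$ of a common simplex satisfy
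\begin{equation}\label{E:fine}
t_j(p)\leq\kappa\,t_j(q)\ \text{ for all }j,\qquad
\theta(q)\leq\kappa\,\theta(p),\qquad
A_p\leq\kappa A_q\ \text{ on }\Val.
\end{equation}
The last condition can be met by Lemma \ref{L:basic}(b) with $A^*=A_z$,
because $A_z\leq2A_q$.

By Lemma \ref{L:average}(a), for each vertex $p$ there is an integer
$m_p\geq1$ such that the ideal $\fq_p=\fg(t(p))_{m_p}$ has
$e(\fq_p)\leq(\kappa m_p)^n$. Define
\[ \widetilde A_p(v)=A_p(v)-\frac{\theta(p)}{\kappa m_p}\,v(\fq_p). \]
For any $v\in\Val$ and $l\geq1$ we have $\fq_p^l\subset\fa_{lv(\fq_p)}(v)$.
Hence $v(\fq_p)^n\vol(v)\leq e(\fq_p)\leq(\kappa m_p)^n$, which gives (i).

For (ii), fix a vertex $q$ of $\sigma$. By Lemma \ref{L:average}(c) and
\eqref{E:kappa}, there is $w\in\Val$ with $\kappa^4A_q(w)<\theta(q)$ and
$w(\fg(t(q))_\lambda)\geq\lambda$ for all $\lambda$. Let $p$ be any vertex of
$\sigma$. By \eqref{E:fine} and Lemma \ref{L:average}(b),
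$\fq_p\subset\fg(t(q))_{m_p/\kappa}$, so $w(\fq_p)\geq m_p/\kappa$. Therefore
\[ \frac{\theta(p)}{\kappa m_p}\,w(\fq_p)\geq\frac{\theta(p)}{\kappa^2}
\geq\frac{\theta(q)}{\kappa^3}>\kappa A_q(w)\geq A_p(w), \]
which is (ii).

\medskip
\emph{Step 3: the contradiction.}
Let $\cN$ be the nerve of the functions $\widetilde A_p$. By (ii), $T$ is a
subcomplex of $\cN$. Let $\phi:|\cN|\to H$ be the map which is affine on each
face and sends each vertex $p$ to the point $p\in H$.

If $I$ is a face of $\cN$, then by (i) there is a single $v$ for which
\eqref{E:P} fails at every $p\in I$. It then fails on the convex hull of $I$,
so this convex hull does not contain $z$. Thus $\phi$ maps $|\cN|$ into
$H\setminus\{z\}$.

The restriction of $\phi$ to $|T|$ is the inclusion
$\partial\Sigma\subset H\setminus\{z\}$, which is a homotopy equivalence. So
$\phi^*$ embeds $\widetilde H^{n-1}(H\setminus\{z\};\CC)=\CC$ into
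$\widetilde H^{n-1}(\cN;\CC)$. This contradicts Lemma \ref{L:nerve}, and
completes the proof of the Main Theorem. \qed

\section*{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{C:volume}]
Since $P$ is convex, $\nu(c)\geq\sum t_j\nu(c^{(j)})$ for every convex
combination. Now write $(c,\nu(c))=\sum t_j(c^{(j)},\theta_j)$ as a convex
combination of extreme points of $P$, with all $t_j>0$. Because
$\theta_j\leq\nu(c^{(j)})$, the inequality forces $\theta_j=\nu(c^{(j)})$ for
all $j$. The Main Theorem gives the stated bounds on the $c^{(j)}$.

If $v$ computes $\nu(c)$, then \eqref{E:P} is an equality for this $v$ at
$(c,\nu(c))$, and hence at each $(c^{(j)},\theta_j)$. If $A_c$ is klt, then
$\nu(c)>0$, so some $\theta_j$ is positive. Take $c'=c^{(j)}$ for this $j$.
\end{proof}

For the two global statements, let $L$ be an ample Cartier divisor on $V$.
Let $X=\operatorname{Spec}\bigoplus_{m\geq0}H^0(V,mL)$ be the cone, with
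vertex $x$ and dimension $n=d+1$. Let $v_0\in\Val$ be the valuation given by
the grading. We identify divisors on $V$ with the cones over them, and use
the following standard facts \cite[\S3.1]{Kollar}.
\begin{itemize}
\item $\Cl(R)=\Cl(V)/\mathbb ZL$.
\item $K_X+B$ is $\RR$-Cartier if and only if $K_V+B\sim_\RR-\lambda L$ for
some $\lambda\in\RR$, and then $A_{X,B}(v_0)=\lambda$.
\item In that case $(X,B)$ is lc if and only if $(V,B)$ is lc and
$\lambda\geq0$. It is klt if and only if $(V,B)$ is klt and $\lambda>0$.
\end{itemize}

\begin{proof}[Proof of Corollary \ref{C:CY}]
Choose a $\QQ$-divisor $\Delta_0$ with $(V,\Delta_0)$ log Fano, and let $L$ be
a positive Cartier multiple of $-(K_V+\Delta_0)$. Then the cone $X$ is of klt
type. In Notation \ref{N:P}, take $\Delta=0$, no ideals, and for the $D_i$
the components of the given boundary. We have $\rho\leq\rho(V)-1$.

The log Calabi--Yau boundaries supported on the $D_i$ form the face of $P$ on
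which $\theta=0$ and $A_c(v_0)=0$. A log resolution shows that this face is a
rational polytope. By the Main Theorem, its vertices have at most
$n+\rho\leq d+\rho(V)$ nonzero coordinates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:K}]
The cone $X$ is of klt type because $(X,B_c)$ is klt. Form $P$ from $\Delta$
and the $D_i$, and let $G$ be the face of $P$ on which \eqref{E:P} is an
equality for $v=v_0$. On the cone over a K-semistable log Fano pair with
rational coefficients, $v_0$ computes the normalized volume
(\cite{Li17}, \cite[Theorem 1.2]{LX}). So $(c,\nu(c))$ lies in $G$, and is a
convex combination of extreme points $(c',\theta')$ of $G$. These are extreme
in $P$, so each has at most $d+1+\rho$ nonzero coordinates.

For such a point we have $K_V+B_{c'}\sim_\RR-\lambda L$ with
$\lambda=\theta'\vol(v_0)^{-1/n}$. If $\theta'=0$, then $(V,B_{c'})$ is log
Calabi--Yau, and $c'$ is of the second kind.

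If $\theta'>0$, then $(X,B_{c'})$ is klt, so $(V,B_{c'})$ is log Fano, and
$c'$ has at most $d+\rho$ nonzero coordinates. As $c'$ may be irrational, we
check K-semistability directly. For a prime divisor $E$ over $V$ and
$u\geq0$, define $v_u\in\Val$ by
\[ v_u\Bigl(\sum_m s_m\Bigr)=\min_{s_m\neq0}\bigl(m+u\ord_E(s_m)\bigr),
\qquad s_m\in H^0(V,mL). \]
Then $A_{c'}(v_u)=\lambda+uA_{V,B_{c'}}(E)$. Li's derivative formula
\cite{Li17}, which does not involve the boundary, reads
\[ \frac{d}{du}\Big|_{u=0^+}\vol(v_u)^{-1/n}=S_L(E)\,\vol(v_0)^{-1/n}. \]
The inequality $A_{c'}(v_u)\geq\theta'\vol(v_u)^{-1/n}$ holds for all
$u\geq0$, with equality at $u=0$. Differentiating there gives
\[ A_{V,B_{c'}}(E)\geq\lambda S_L(E)=S_{-(K_V+B_{c'})}(E). \]
Hence $c'$ is of the first kind.
\end{proof}

\end{document}
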